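\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Count}{\mathsf{ApproxCount}_{k\text{\rm\sffamily-counter}}}
\newcommand{\N}{\mathbb{N}}

\title{A Short Proof of the Streaming Lower Bound\\ for Deterministic Approximate Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{$k$-counter approximate counting}, an algorithm reads a string in $[k]^n$ and must estimate how often each letter occurs, to within $\frac{n}{3(k-1)}$. Wang proved by a potential function argument that deterministic streaming algorithms need $\Omega(k\log(n/k))$ bits for this task. We give a short proof with no potential function. Label each state by the coordinatewise minimum of the frequency vectors of the strings that reach it. Then every vector in $\N^k$ with coordinate sum at most $n/3$ is the label of some state, and the bound follows by counting these vectors.

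The proof also recovers Wang's $\Omega(n/k)^{k-1}$ bound on branching program width, and the exact trade-off between width and error behind it. A variant shows that the Misra--Gries algorithm is space-optimal even when no frequency estimates are required.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

This paper concerns the memory needed to count approximately without randomness. For a string $x$ over $[k]$, let $f_j(x)$ be the \emph{frequency} of the letter $j$, that is, its number of occurrences in $x$. The problem $\Count[n,\Delta]$ is to estimate all of $f_1(x),\dots,f_k(x)$ to within $\Delta$, given $x\in[k]^n$. All algorithms below are deterministic and must be correct on every input.

For $n\ge 3k$, the exact frequencies fit in $O(k\log(n/k))$ bits. The main theorem of Wang \cite{Wan24} says that a large additive error saves at most a constant factor.

\begin{theorem}[{\cite[Theorem 1.1]{Wan24}}; see Corollary \ref{cor:main}]\label{thm:space}
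Let $k\ge2$ and $n\ge3k$. Every streaming algorithm for $\Count\big[n,\frac{n}{3(k-1)}\big]$ uses $\Omega(k\log(n/k))$ bits.
\end{theorem}

Our contribution is a simpler proof of this theorem. It takes about a page and uses no outside results. Its core is the short extremal argument of Lemma \ref{lem:key}.

\subsection{Implications: Heavy Hitters}

The Misra--Gries algorithm \cite{MG82} reads a string in $[U]^n$ and uses $O(k\log(n/k)+k\log(U/k))$ bits. It returns $k$ letters that include every letter of frequency at least $n/k$, together with estimates of their frequencies. Suppose $\min\{n,U\}\gg k$. The second term is then needed just to name the list. Wang deduced from Theorem \ref{thm:space} that the first term is needed if the estimates must be returned, and asked whether it is needed for the list alone \cite[Open Problem 7.3]{Wan24}. A variant of our proof shows that it is.

\begin{theorem}[See Theorem \ref{thm:hh}]\label{thm:hh-intro}
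Let $U>k\ge2$, and let $n/k$ exceed a sufficiently large absolute constant. Every streaming algorithm that reads a string in $[U]^n$ and returns $k$ letters including all those of frequency at least $n/k$ uses $\Omega(k\log(n/k))$ bits.
\end{theorem}

\subsection{Model and Bounds on the Width}

As in \cite{Wan24}, we work with read-once branching programs (ROBPs). An algorithm with $s$ bits of memory gives an ROBP of width at most $2^s$, whose $t$-th layer consists of the memory states that can occur after $t$ letters. In particular, the algorithm may know $t$ for free. Exact counting takes width $\binom{n+k-1}{k-1}=O(n/k)^{k-1}$, and our proof gives the matching exponent.

\begin{theorem}[{\cite[Theorem 1.4]{Wan24}}; see Corollary \ref{cor:main}]\label{thm:width}
Let $k\ge2$ and $n\ge3k$. Every ROBP for $\Count\big[n,\frac{n}{3(k-1)}\big]$ has width $\Omega(n/k)^{k-1}$.
\end{theorem}

Wang derives all the $k$-counter lower bounds from one inequality between width and error \cite[Theorem 4.1]{Wan24}. One more paragraph recovers that inequality exactly (Corollary \ref{cor:tradeoff}), so nothing is lost in any range of parameters.

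\subsection{More on Earlier Work}

With randomness, approximate counting needs very little space. This goes back to Morris \cite{Mor78}, and Nelson and Yu \cite{NY22} found the optimal bounds for one counter. For deterministic algorithms that know the time, Ajtai et al.\ \cite{ABJ22} proved that estimating the number of ones in a bit stream within a constant factor takes $\Omega(\log n)$ bits. The $k$-counter lower bound was conjectured by Gupta, Singhal and Wu \cite{GSW24} in their work on quantile sketches. Wang's is the only earlier proof of it that we know of.

Two of our ingredients come from these papers. Labeling a state by the extreme counts of the strings that reach it is due to \cite{ABJ22} for one counter, and to \cite{Wan24} for several. Our basic step is to read a letter whose minimum count is below a target value, and this step appears in Wang's proof that the potential grows. What is new is the statement that every small vector is itself a label, and its proof by choosing a deepest vertex. This replaces the potential function and its analysis.

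\subsection{Organization}

Section \ref{sec:overview} explains the idea and compares it with the earlier proof. Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:lb} contains the complete proofs of Theorems \ref{thm:space} and \ref{thm:width}. Section \ref{sec:hh} proves Theorem \ref{thm:hh-intro}, and nothing else depends on it.

\section{Proof Overview}\label{sec:overview}

\subsection{The Known Proof}

Wang attaches a $(k-1)$-dimensional rectangle to each vertex, recording the least and greatest possible frequencies of the first $k-1$ letters. In each layer, a lattice point is scored by its largest truncated distance to the upper corner of a rectangle containing it. The potential of the layer is the sum of these scores over a simplex. One lemma bounds the growth of the potential from below, a second bounds its final value from above, and comparing two binomial sums gives the theorem.

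We keep one vector per vertex and count the vertices directly.

\subsection{Lower Bound for Two Letters}

Suppose an ROBP estimates the number of ones in an $n$-bit string to within $n/3$. Label each vertex by $(a_0,a_1)$, where $a_0$ is the fewest zeros and $a_1$ the fewest ones on a path leading to it. The two minima may come from different paths. At a final vertex the number of ones can be as small as $a_1$ and as large as $n-a_0$, so correctness forces $a_0+a_1\ge n/3$.

Fix a target $(z_0,z_1)$ with $z_0+z_1\le n/3$, and walk from the start vertex. If $a_0<z_0$, read a zero. Otherwise, if $a_1<z_1$, read a one. Reading a letter raises its own minimum by at most one and does not raise the other minimum, so the label never exceeds the target.

The label may well drop along the way. But the walk has to stop, either because it has hit the target or because it is in the last layer. In the last layer $a_0+a_1\ge n/3$, so there too it has hit the target. Thus all $\Omega(n^2)$ targets occur as labels, and one of the $n+1$ layers has $\Omega(n)$ vertices.

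With $k$ letters the same walk reaches $\Omega(n/k)^k$ targets. In the formal proof we skip the walk and go straight to a deepest vertex whose label does not exceed the target.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,2,\dots\}$. For $z\in\N^k$ write $|z|=z_1+\dots+z_k$. Vectors are compared coordinatewise, and $e_j$ is the $j$-th unit vector. Logarithms are to base $2$.

\begin{definition}[Read-once Branching Program]
An ROBP of length $n$ over $[k]$ has disjoint layers of vertices $V_0,\dots,V_n$, where $V_0$ contains only the start vertex. For $t<n$, each $v\in V_t$ has one successor $v\cdot j\in V_{t+1}$ for each letter $j\in[k]$. A string of length $t$ \emph{reaches} the vertex of $V_t$ obtained by following its letters from the start. We assume that every vertex is reached by some string. Each vertex of $V_n$ carries an output, which is returned on all strings reaching it. The \emph{width} is $\max_t|V_t|$.
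\end{definition}

\begin{definition}[$k$-counter Approximate Counting]
An ROBP \emph{computes} $\Count[n,\Delta]$ if, on each $x\in[k]^n$, it returns a vector $c\in\mathbb{R}^k$ with $|c_j-f_j(x)|\le\Delta$ for all $j\in[k]$.
\end{definition}

\section{Lower Bound for \texorpdfstring{$k$}{k} Counters}\label{sec:lb}

Throughout this section, $k\ge2$, $n\ge1$ and $0\le\Delta\le\frac{n}{2(k-1)}$. We fix an ROBP $P$ of width $w$ that computes $\Count[n,\Delta]$, and put
\[
L:=n-2(k-1)\Delta .
\]
We prove the following bound, and read off the results of the introduction in Section \ref{sec:cor}.

\begin{theorem}[Number of Vertices]\label{thm:size}
$P$ has at least as many vertices as there are vectors $z\in\N^k$ with $|z|\le L$.
\end{theorem}

\subsection{Minimum Labeling}

\begin{definition}[Minimum Labeling]
The \emph{label} of a vertex $v$ is the vector $a(v)\in\N^k$ given by
\[
a_j(v):=\min\{f_j(x): x\text{ reaches }v\}\qquad(j\in[k]).
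\]
\end{definition}

\begin{proposition}[Properties of the Labeling]\label{prop:label}
\leavevmode
\begin{enumerate}[(1)]
\item If $v\notin V_n$, then $a(v\cdot j)\le a(v)+e_j$ for every $j\in[k]$.
\item If $v\in V_n$, then $|a(v)|\ge L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): For each $i\in[k]$, take a string $x$ that reaches $v$ and has $f_i(x)=a_i(v)$. Appending $j$ gives a string that reaches $v\cdot j$, and in it the frequency of $i$ is $a_i(v)+(e_j)_i$.

(2): Take a string $x$ that reaches $v$ and has $f_k(x)=a_k(v)$. All strings reaching $v$ get the same output, so their frequencies of any one letter differ by at most $2\Delta$. Hence $f_j(x)\le a_j(v)+2\Delta$ for each $j<k$, and
\[
n=f_1(x)+\dots+f_k(x)\le |a(v)|+2(k-1)\Delta. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}

For $z\in\N^k$, let $v_z$ be a deepest vertex with $a(v_z)\le z$, that is, one whose layer has the largest possible index. Such a vertex exists because the start vertex has label $0$.

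\begin{lemma}[Every Small Vector is a Label]\label{lem:key}
If $|z|\le L$, then $a(v_z)=z$.
\end{lemma}

\begin{proof}
Otherwise $a(v_z)+e_j\le z$ for some $j$. Then $|a(v_z)|<L$, so $v_z\notin V_n$ by Proposition \ref{prop:label}(2). By Proposition \ref{prop:label}(1), the deeper vertex $v_z\cdot j$ has label at most $a(v_z)+e_j\le z$. This contradicts the choice of $v_z$.
\end{proof}

The vertices $v_z$ with $|z|\le L$ have distinct labels, so they are distinct. This proves Theorem \ref{thm:size}.\qed

\subsection{Corollaries for Width and Space}\label{sec:cor}

The first corollary gives Theorems \ref{thm:width} and \ref{thm:space} with explicit constants.

\begin{corollary}\label{cor:main}
If $n\ge3k$ and $\Delta=\frac{n}{3(k-1)}$, then
\[
w\ge\Big(\frac{n}{18k}\Big)^{k-1}
\qquad\text{and}\qquad
\log w\ge\frac{k-1}{12}\,\log\frac nk .
\]
\end{corollary}

\begin{proof}
Here $L=n/3$. Put $q:=\lfloor n/(3k)\rfloor+1$, so that $q\ge2$ and $3kq\ge n+1$. Every $z\in\{0,\dots,q-1\}^k$ has $|z|\le L$. Theorem \ref{thm:size} therefore gives $q^k\le(n+1)w\le3kq\,w$, that is,
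\[
3k\,w\ge q^{k-1}.
\]
The first bound follows because $3k\le6^{k-1}$ and $q>n/(3k)$.

For the second bound, the $k$ constant strings reach distinct final vertices, since $2\Delta<n$. So $w\ge k$ and $w^3\ge3k$. Also $q^3\ge3q>n/k$. Hence $w^4\ge3k\,w\ge q^{k-1}\ge(n/k)^{(k-1)/3}$.
\end{proof}

This completes the proof of the main theorem. We now recover Wang's general trade-off by noting which layer each $v_z$ lies in. For real $L\ge0$, the symbol $\binom{L+k-1}{k}$ means $L(L+1)\cdots(L+k-1)/k!$, which increases with $L$.

\begin{corollary}\label{cor:tradeoff}
For every integer $m$ with $0\le m\le n-1$,
\[
\binom{m+k}{k}+(n-m-1)w\ \ge\ \binom{L+k-1}{k}.
\]
\end{corollary}

Taking the largest such $m$ with $\binom{m+k-1}{k-1}\le w$ gives exactly \cite[Theorem 4.1]{Wan24}.

\begin{proof}
Let $Z_t$ be the set of $z\in\N^k$ with $|z|<L$ and $v_z\in V_t$. By Lemma \ref{lem:key}, the members of $Z_t$ are labels of vertices of $V_t$. So $|Z_t|\le w$, each $z\in Z_t$ has $|z|\le t$, and $Z_n$ is empty by Proposition \ref{prop:label}(2).

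No two members of $Z_t$ differ only in the last coordinate. Indeed, if $z,z'\in Z_t$ satisfied $z+e_k\le z'$, then $v_z\cdot k$ would have label at most $z'$ and would be deeper than $v_{z'}$. Thus a member of $Z_t$ is determined by its first $k-1$ coordinates. These sum to at most $t$, so $|Z_t|\le\binom{t+k-1}{k-1}$. Using this bound for $t\le m$ and the bound $w$ for $t>m$, we get
\[
\binom{L+k-1}{k}\le\binom{\lceil L\rceil+k-1}{k}=\sum_{t=0}^{n-1}|Z_t|\le\binom{m+k}{k}+(n-m-1)w. \qedhere
\]
\end{proof}

\section{Implications for Heavy Hitters without Estimates}\label{sec:hh}

A list of heavy hitters certifies only that the omitted letters are rare. We therefore label vertices by maximum frequencies, and let the walk of Section \ref{sec:overview} follow a moving target. The closing count, of targets that agree with a label in many coordinates, is borrowed from Wang's lower bound for parallel counters \cite[Section 5]{Wan24}.

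\begin{theorem}\label{thm:hh}
Let $k\ge2$ and $n\ge4k$, and put $q:=\lfloor n/(2k)\rfloor$ and $r:=\lfloor k/2\rfloor$. Suppose an ROBP of width $w$ reads $x\in[k+1]^n$ and returns at most $k$ letters, including every $j$ with $f_j(x)\ge n/k$. Then
\[
w\ge\frac{q^{\,r}}{126\,k\,2^k}.
\]
\end{theorem}

This gives $\log w\ge\lfloor k/2\rfloor\log(n/k)-O(k)$. Theorem \ref{thm:hh-intro} follows by restricting the input to $k+1$ letters.

\begin{proof}
Let $b_j(v):=\max\{f_j(x):x\text{ reaches }v\}$ for $j\in[k+1]$. Appending a letter, as in Proposition \ref{prop:label}(1), shows that $b(v\cdot j)\ge b(v)+e_j$. No vertex has $b_j(v)\ge n/k$ for all $j$, since a final vertex reachable from it would have to return all $k+1$ letters.

Fix $y\in\{0,\dots,q-1\}^{k+1}$. Call $s\in\{0,\dots,3q\}$ \emph{costly} if some vertex $v$ has $b_j(v)=s-y_j$ for more than $r$ letters $j$. Let $B(y)$ be the number of costly values of $s$. We claim that $B(y)>(q-1)/3$.

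Suppose not. Walk from the start vertex in rounds $s=0,\dots,3q$, keeping the invariant that round $s$ begins at a vertex $v$ with $b_j(v)\ge s-y_j$ for all $j$. This holds for $s=0$. In round $s$, read once each letter $j$ for which equality holds at the beginning of the round. This establishes the invariant for $s+1$. A costly round reads at most $k+1\le3k/2$ letters, and any other round reads at most $k/2$. The total is at most
\[
(3q+1)\cdot\frac k2+\frac{q-1}{3}\cdot\frac{3k}{2}=2qk\le n,
\]
so the walk does not run out of layers. It ends at a vertex $v$ with $b_j(v)\ge(3q+1)-(q-1)=2q+2>n/k$ for all $j$. No such vertex exists, which proves the claim.

Now choose $y$ uniformly at random. For a given $s$, a given vertex $v$ and a given set of $r+1$ letters, the probability that $b_j(v)=s-y_j$ for all these letters is at most $q^{-(r+1)}$. Therefore
\[
\frac{q-1}{3}<\mathbb{E}\,B(y)\le(3q+1)\cdot(n+1)w\cdot2^{k+1}\cdot q^{-(r+1)}.
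\]
Since $q\ge2$, we have $3q+1\le7(q-1)$ and $n+1\le2k(q+1)\le3kq$. Substituting these gives the bound.
\end{proof}

\end{document}
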